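# Large deviations for stochastic evolution equations with Lévy noise: a necessary and sufficient condition on the noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** Święch and Zabczyk proved a fixed-time large deviation principle, in a weakened topology, for semilinear evolution equations driven by pure-jump Lévy noise with all exponential moments. We determine exactly which Hilbert-space Lévy noises give this principle, in the norm topology, for all equations with Lipschitz coefficients. The condition is that a single jump, divided by $n$, satisfies a large deviation principle. It admits noises with merely exponential tails, for which the rate function comes from an impulse control problem. We also prove sample-path bounds for these noises. One finite exponential moment is necessary but not sufficient, even for scalar noise.

## 1. Introduction

### 1.1 Setting

Let $L$ be an arbitrary Lévy process in a real separable Hilbert space $U$, with Lévy measure $\nu$ and Gaussian covariance $\Sigma$. Put $L_n(t)=L(nt)/n$. A *system* consists of:

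- a real separable Hilbert space $H$, a point $x\in H$ and a time $T>0$;
- the generator $-A$ of a $C_0$-semigroup of contractions $S$ on $H$;
- Lipschitz maps $F:H\to H$ and $G:H\to\mathcal L(U,H)$.

Let $X_n$ be the unique càdlàg solution (see [PZ, Ch. 9]) of
$$X_n(t)=S(t)x+\int_0^tS(t-s)F(X_n(s))\,ds+\int_{(0,t]}S(t-s)G(X_n(s-))\,dL_n(s).\tag{1}$$

"LDP" always means a large deviation principle with speed $n$ whose rate function has compact sublevel sets. The space $\mathbb D=D([0,T];H)$ carries the Skorokhod topology, with a metric dominated by the supremum norm $\|\cdot\|_\infty$.

### 1.2 Previous results

Święch and Zabczyk [SZ, Theorem 6.1] take $U=H$ and a pure-jump martingale $L$ satisfying
$$\int_{\|z\|>1}e^{\lambda\|z\|}\,\nu(dz)<\infty\qquad\text{for every }\lambda>0.\tag{2}$$
They assume that $G$ is bounded and that $F,G$ are Lipschitz for a weaker norm associated with $A$. They prove the LDP for $X_n(T)$ in any Hilbert space into which $H$ embeds compactly.

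Sample-path LDPs were later obtained by the weak convergence method [BDM, BCD, Da, XZ, BD] and by semimartingale methods [Ga]. In the semigroup setting, Dadashi [Da] proves the LDP in the uniform topology under a condition that, for (1), reads $\int_{\|z\|>1}e^{\delta\|z\|^2}d\nu<\infty$. Several of these works allow more general coefficients than (1). To my knowledge, however, all LDPs for (1) with general multiplicative $G$ require at least (2).

When only some exponential moments are finite, the noise itself satisfies LDPs in weak path topologies [LS, M1, dA, Le]. It also satisfies an "extended" LDP in a completed-graph metric [M2], recently applied in [Je]. The Itô solution map is not continuous in these topologies. Pan and Schorlepp [PS] treat finite-dimensional equations with such noise formally. They note that, for multiplicative noise and discontinuous optimal paths, their control problem describes the Marcus equation rather than the Itô equation.

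### 1.3 New results

Let $\mu=\delta_0+\nu|_{\{\|z\|>1\}}$, and let $\xi$ have law $\mu/\mu(U)$. Our condition is:

**(R)** The sequence $\xi/n$ satisfies the LDP in $U$. Its rate function is denoted by $J$.

Since $\xi/n\to0$, this condition concerns only $\nu(nB)$ for sets $B$ at positive distance from $0$. If (2) holds, then (R) holds with $J=\infty$ on $U\setminus\{0\}$. In general $J$ need not be convex.

Put
$$\Lambda(p)=\log\mathbb Ee^{\langle p,L(1)\rangle}\in(-\infty,\infty],\qquad \Lambda^*(v)=\sup_p\{\langle p,v\rangle-\Lambda(p)\}.$$
A *control* is a path
$$V(t)=\int_0^tu(s)\,ds+\sum_{t_i\le t}z_i,$$
with density $u\in L^1(0,T;U)$ and finitely many impulses $(t_i,z_i)$, where $0<t_1<\dots<t_m<T$ and $z_i\in U$. Its cost is
$$\mathcal C(V)=\int_0^T\Lambda^*(u(s))\,ds+\sum_iJ(z_i).$$
Let $\Phi(V)\in\mathbb D$ solve (1) with $V$ in place of $L_n$. Thus an impulse $z$ moves the state from $y$ to $y+G(y)z$. Set $\mathcal I(\phi)=\inf\{\mathcal C(V):\Phi(V)=\phi\}$.

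**Theorem 1.** *For an arbitrary Lévy process $L$ in $U$, the following are equivalent.*

*(a) Condition (R) holds.*

*(b) For every system, $X_n(T)$ satisfies the LDP in the norm topology of $H$.*

*(c) The conclusion of (b) holds for every system with $H=U\oplus\mathbb R^3$, $A=0$, $F=0$, $x=0$, $T=1$ and bounded $G$.*

*In that case the rate function is*
$$I(y)=\lim_{\rho\downarrow0}\ \inf\{\mathcal C(V):\|\Phi(V)(T)-y\|<\rho\}.\tag{3}$$
*Moreover, for $1\le p<\infty$, the pair $(X_n(T),X_n)$ satisfies the LDP in $H\times L^p(0,T;H)$, with the analogous rate function (16).*

**Theorem 2.** *Assume (R). For every system and every Borel set $\Gamma\subset\mathbb D$,*
$$-\inf_{\Gamma^\circ}\mathcal I\le\liminf_n\tfrac1n\log\mathbb P(X_n\in\Gamma)\le\limsup_n\tfrac1n\log\mathbb P(X_n\in\Gamma)\le-\lim_{\varepsilon\downarrow0}\inf_{\Gamma^\varepsilon}\mathcal I.$$
*Here $\Gamma^\circ$ is the Skorokhod interior and $\Gamma^\varepsilon$ is the open $\varepsilon$-neighbourhood in the supremum norm.*

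These are bounds of the "extended LDP" type of [BM]. The next result shows exactly when they can be upgraded to an LDP.

**Corollary 3.** *The sequence $X_n$ satisfies the LDP in $\mathbb D$ for every system if and only if (2) holds. The rate function is then $\mathcal I$, and $I(y)=\inf\{\mathcal C(V):\Phi(V)(T)=y\}$.*

Corollary 3 contains [SZ, Theorem 6.1] by contraction, and its "if" part overlaps with the later literature above. The new contributions are the sufficiency of (R) beyond (2), the impulse rate function, the path bounds for such noise, and the necessity of (R). Section 7 gives examples, including a gamma-subordinated Wiener process and a noise for which the LDP fails.

The change-of-measure arguments follow the philosophy of [DE, BDM]. The main additional step is to split the entropy at jumps of size of order $n$. Smaller jumps produce the density $u$ and a small martingale, while larger jumps produce the impulses.

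## 2. Preliminaries

For random elements $Y=(Y_n)$ of a Polish space, define
$$I_Y^-(y)=-\lim_{\rho\downarrow0}\limsup_n\tfrac1n\log\mathbb P(Y_n\in B(y,\rho)).$$
Define $I_Y^+\ge I_Y^-$ in the same way with $\liminf_n$. Besides the contraction principle, we use the following standard fact [DZ, Lemma 1.2.18, Exercise 4.1.10, Theorems 4.1.11 and 4.1.18].

**(L)** The sequence $Y$ satisfies the LDP if and only if it is exponentially tight and $I_Y^-=I_Y^+$. The common value is the rate function.

### 2.1 The noise

Call a lower semicontinuous function $J:U\to[0,\infty]$ *admissible* if $J(0)=0$, $J(cz)=cJ(z)$ for $c>0$, and the following hold.

- **(A1)** For some $\theta\in(0,1]$, we have $J\ge\theta\|\cdot\|$ and $\int_{\|z\|>1}e^{2\theta\|z\|}d\nu<\infty$.
- **(A2)** If $h$ is continuous and positively homogeneous, and $0\le h\le cJ$ for some $c\in(0,1)$, then $\int_{\|z\|>1}e^h\,d\nu<\infty$.

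If the integral in (A1) is finite, then $\theta\|\cdot\|$ is itself admissible.

**Lemma 4.** *Under (R), the rate function $J$ is admissible.*

*Proof.* Clearly $J(0)=0$. Fix an integer $k\ge1$. As a subsequence of $\xi/n$, the sequence $\xi/(kn)$ has rate function $kJ$. By contraction it also has rate function $J(k\,\cdot)$. Hence $J(cz)=cJ(z)$ for rational $c>0$. Lower semicontinuity gives $J(cz)\le cJ(z)$ for real $c>0$, and applying this with $1/c$ gives equality.

The set $\{J\le1\}$ is bounded, so $J\ge3\theta\|\cdot\|$ for some $\theta\in(0,1]$. For $h$ as in (A2), the upper bound for the closed set $\{h\ge1\}$ gives
$$\limsup_n\tfrac1n\log\mathbb P(h(\xi)\ge n)\le-1/c<-1.$$
Thus $\mathbb Ee^{h(\xi)}<\infty$, which is (A2). Taking $h=2\theta\|\cdot\|$ gives (A1). ∎

In the rest of Section 2 and in Section 3, $J$ is any admissible function, and $\mathcal C,\mathcal I$ are defined using it.

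By (A1), $\int\|z\|^2d\nu<\infty$. With $b=\mathbb EL(1)$ and $\psi(y)=e^y-1-y\ge0$,
$$\Lambda(p)=\langle b,p\rangle+\tfrac12\|\Sigma^{1/2}p\|^2+\int\psi(\langle p,z\rangle)\,\nu(dz).$$
The constant $c_0=\sup_{\|p\|\le\theta}\Lambda(p)$ is finite. We have $\Lambda^*\ge0$ and $\theta\|v\|\le\Lambda^*(v)+c_0$. Writing $|V|_t$ for the variation of $V$ on $[0,t]$, we obtain
$$\theta|V|_T\le\mathcal C(V)+c_0T.\tag{4}$$

For each $n$ we realise the noise as
$$L_n(t)=bt+n^{-1/2}\Sigma^{1/2}W(t)+\frac1n\int_0^t\!\!\int z\,\big(N(ds,dz)-n\,ds\,\nu(dz)\big).$$
Here $W$ is a cylindrical Wiener process and $N$ is an independent Poisson measure with intensity $n\,ds\,\nu(dz)$. We use the augmented filtration that they generate.

Let $\ell(g)=g\log g-g+1$. For $y\in\mathbb R$ and $g\ge0$,
$$yg\le\ell(g)+e^y-1,\qquad\text{with equality when }g=e^y.\tag{5}$$
For $a\in U$ and Borel $g:U\to[0,\infty)$ with $\int\|z\||g-1|\,d\nu<\infty$, put
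$$v(a,g)=b+\Sigma^{1/2}a+\int z(g-1)\,d\nu,\qquad \mathcal E(a,g)=\tfrac12\|a\|^2+\int\ell(g)\,d\nu.$$
By (5), $\langle p,v(a,g)\rangle-\mathcal E(a,g)\le\Lambda(p)$ for all $p$. Therefore
$$\Lambda^*(v(a,g))\le\mathcal E(a,g).\tag{6}$$
Let $\mathcal A$ be the convex set of pairs $(a,g)$ for which $\log g$ is bounded and vanishes outside some annulus $\{1/k\le\|z\|\le k\}$.

**Lemma 5.** *If $\Lambda^*(w)<\infty$, there are $(a_j,g_j)\in\mathcal A$ with $v(a_j,g_j)\to w$ and $\mathcal E(a_j,g_j)\to\Lambda^*(w)$.*

*Proof.* The function $\gamma(w)=\inf\{\mathcal E(a,g):(a,g)\in\mathcal A,\ v(a,g)=w\}$ is convex and nonnegative, and $\gamma(b)=0$. By (5), $\gamma^*\le\Lambda$. Taking $a=\Sigma^{1/2}p$, and $g=e^{\langle p,z\rangle}$ on increasing annuli, gives $\gamma^*(p)\ge\Lambda(p)$ by monotone convergence. By the Fenchel–Moreau theorem, $\Lambda^*=\gamma^{**}$ is the lower semicontinuous envelope of $\gamma$. ∎

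### 2.2 The controlled equation

Let $\kappa$ bound $\|F(0)\|$, $\|G(0)\|$ and the Lipschitz constants. Given a control $V$, put $\alpha(t)=t+|V|_t$. Then
$$\int_{(0,t]}\alpha(s-)^k\,d\alpha(s)\le\frac{\alpha(t)^{k+1}}{k+1}.$$
Iterating gives Gronwall's inequality: a nonnegative càdlàg function satisfying $f(t)\le c+\kappa\int_{(0,t]}f(s-)\,d\alpha(s)$ obeys $f\le ce^{\kappa\alpha}$.

Similarly, the Picard iterates $\phi^k$ for $\Phi(V)$, started at $\phi^0=0$, satisfy
$$\|\phi^{k+1}-\phi^k\|_\infty\le(\|x\|+\kappa\alpha(T))\,\frac{(\kappa\alpha(T))^k}{k!}.\tag{7}$$
Thus $\Phi$ is well defined. Below, $C_K$ denotes constants depending only on $K$ and the system. If $|V|_T,|V'|_T\le K$ and $\phi=\Phi(V)$, then Gronwall's inequality and the equation give
$$\|\phi\|_\infty\le C_K,\qquad\|\Phi(V)-\Phi(V')\|_\infty\le C_K|V-V'|_T,\tag{8}$$
$$\|\phi(t)-S(t-s)\phi(s)\|\le C_K(\alpha(t)-\alpha(s))\qquad(s\le t).\tag{9}$$

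**Lemma 6.** *For fixed $u$ and $m$, the path $\Phi(V)\in\mathbb D$ depends continuously on the impulses $(t_i,z_i)_{i\le m}$.*

*Proof.* Let $\Psi(t,s,y)$ be the solution at time $t$, started from $y$ at time $s$, with density $u$ and no impulses. Set $\Psi(t,s,y)=y$ for $t<s$. It is continuous in $t$ and, by Gronwall's inequality, Lipschitz in $y$ uniformly in $s,t$. For $s\le s'$, the flow property and (9) give
$$\sup_t\|\Psi(t,s,y)-\Psi(t,s',y)\|\le C\sup_{h\le s'-s}\|S(h)y-y\|+C_y\int_s^{s'}(1+\|u(\tau)\|)\,d\tau.$$
So $\Psi$ is jointly continuous.

By induction, the states $y_i=\Phi(V)(t_i)$ depend continuously on the impulses. Put $t_0=0$, $t_{m+1}=T$ and $y_0=x$. For a second set of impulses, marked by primes, let $\lambda$ be the piecewise linear time change with $\lambda(t_i)=t_i'$. On $[t_i,t_{i+1})$,
$$\Phi(V')(\lambda(t))=\Psi(\lambda(t),t_i',y_i').$$
As the primed impulses converge to the original ones, this converges uniformly to $\Psi(t,t_i,y_i)=\Phi(V)(t)$, and $\lambda$ converges uniformly to the identity. ∎

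**Lemma 7.** *Let $\mathbb Q\ll\mathbb P$. Suppose that under $\mathbb Q$ we have $L_n=V+M$, where $V$ is an adapted random control and $M$ is a square-integrable martingale. Then, for $0<\varepsilon<1$,*
$$\mathbb Q\big(\|X_n-\Phi(V)\|_\infty\ge\varepsilon,\ |V|_T\le K\big)\le C_K\varepsilon^{-2}\,\mathbb E_{\mathbb Q}\|M(T)\|^2.$$

*Proof.* We use the dilation argument of [HS]. There is a unitary group $\widehat S$ on a Hilbert space containing $H$ such that $S(t)=P\widehat S(t)|_H$ for $t\ge0$, where $P$ is the orthogonal projection onto $H$. Hence
$$\int_0^tS(t-s)\,dY(s)=P\widehat S(t)\int_0^t\widehat S(-s)\,dY(s).$$
Stochastic integrals are unchanged by an absolutely continuous change of measure, so (1) also holds under $\mathbb Q$.

Let $R$ be the bound on $\|\phi\|_\infty$ in (8), and put
$$\tau=\inf\{t:\|X_n(t)\|>R+1\},\qquad \Upsilon(t)=\int_0^tS(t-s)1_{\{s\le\tau\}}G(X_n(s-))\,dM(s).$$
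The dilation formula and Doob's inequality give $\mathbb E_{\mathbb Q}\|\Upsilon\|_\infty^2\le C_K\mathbb E_{\mathbb Q}\|M(T)\|^2$. On $\{|V|_T\le K\}$, Gronwall's inequality gives
$$\sup_{t\le\tau\wedge T}\|X_n(t)-\Phi(V)(t)\|\le e^{\kappa(T+K)}\|\Upsilon\|_\infty.$$
If the right side is less than $\varepsilon$, then $\tau\le T$ is impossible, since it would imply $\|X_n(\tau)\|\ge R+1$. Chebyshev's inequality completes the proof. ∎

## 3. The upper bound

**Proposition 8.** *If $J$ is admissible, then for every Borel $\Gamma\subset\mathbb D$ and $0<\varepsilon<1$,*
$$\limsup_n\tfrac1n\log\mathbb P(X_n\in\Gamma)\le-\inf_{\Gamma^\varepsilon}\mathcal I.$$

*Proof.* Let $E_n=\{X_n\in\Gamma\}$. Suppose that $\mathbb P(E_n)\ge e^{-nr}$ for infinitely many $n$, and consider only those $n$. It suffices to prove $\inf_{\Gamma^\varepsilon}\mathcal I\le r$.

*Step 1: change of measure.* Put
$$Z=\Big(1-\frac1n\Big)\frac{1_{E_n}}{\mathbb P(E_n)}+\frac1n,\qquad d\mathbb Q=Z\,d\mathbb P.$$
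Then $1/n\le Z\le e^{nr}$ and $\mathbb Q(E_n)\ge1-1/n$. By martingale representation for $(W,N)$, the density process satisfies
$$dZ_s=Z_{s-}\Big(\sqrt n\,\langle a_s,dW(s)\rangle+\int(g_s(z)-1)\big(N(ds,dz)-n\,ds\,\nu(dz)\big)\Big),$$
with $a$ and $g-1$ predictable and square integrable. At the points of $N$ we have $g_s(z)=Z_s/Z_{s-}$. So we may take $g$ bounded above and away from zero, with bounds depending on $n$. By Cauchy–Schwarz, $\int_0^T\!\int\|z\||g-1|\,d\nu\,ds<\infty$ almost surely.

By Girsanov's theorem [JS, Ch. III], under $\mathbb Q$ the process $W^{\mathbb Q}=W-\sqrt n\int_0^\cdot a_s\,ds$ is a cylindrical Wiener process, and $N$ has compensator $ng\,ds\,d\nu$. Itô's formula for $Z_t\log Z_t$ gives
$$\mathbb E[Z\log Z]=n\,\mathbb E\int_0^TZ_s\,\mathcal E(a_s,g_s)\,ds.$$
Consequently
$$\mathbb E_{\mathbb Q}\int_0^T\mathcal E(a_s,g_s)\,ds=\tfrac1n\mathbb E_{\mathbb Q}\log Z\le r.\tag{10}$$

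*Step 2: splitting the jumps.* Fix an integer $k\ge1$ and let $n>k$. Terms $o(1)$ refer to $n\to\infty$ with $k$ fixed. Put $U_n=\{\|z\|\le n/k\}$. Let $(\tau_i,\zeta_i)$ be the times and values of the finitely many jumps of $L_n$ with norm greater than $1/k$. Define
$$u(s)=b+\Sigma^{1/2}a_s+\int_{U_n}z(g_s-1)\,d\nu,\qquad d_n=\int_{U_n^c}z\,d\nu=o(1).$$
Then $L_n=\widetilde V+M$, where the control $\widetilde V$ has density $u-d_n$ and impulses $(\tau_i,\zeta_i)$, and
$$M(t)=n^{-1/2}\Sigma^{1/2}W^{\mathbb Q}(t)+\frac1n\int_0^t\!\!\int_{U_n}z\,\big(N(ds,dz)-ng\,ds\,d\nu\big)$$
is a square-integrable $\mathbb Q$-martingale.

By (5), $\theta\|z\|^2g\le\|z\|\ell(g)+\|z\|(e^{\theta\|z\|}-1)$. The last term is $\nu$-integrable by (A1). Hence (10) gives
$$\mathbb E_{\mathbb Q}\|M(T)\|^2=\frac Tn\operatorname{Tr}\Sigma+\frac1n\mathbb E_{\mathbb Q}\int_0^T\!\!\int_{U_n}\|z\|^2g\,d\nu\,ds\le\frac r{k\theta}+o(1).\tag{11}$$
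Applying (6) with $g_s$ replaced by $1$ outside $U_n$, we also get
$$\Lambda^*(u(s))\le\tfrac12\|a_s\|^2+\int_{U_n}\ell(g_s)\,d\nu.\tag{12}$$

*Step 3: the cost of the large jumps.* The values $J(\zeta_i)$ may be infinite, so we move the impulses slightly. Define
$$j(z)=\inf_w\{J(w)+k\|z-w\|\},\qquad c=1+1/k,\qquad h=j/c.$$
The function $j$ is Lipschitz and positively homogeneous, and $\theta\|\cdot\|\le j\le J$. Thus (A2) applies to $h$. The compensation formula, homogeneity and (5) yield
$$\mathbb E_{\mathbb Q}\sum_ih(\zeta_i)=\mathbb E_{\mathbb Q}\int_0^T\!\!\int_{U_n^c}h\,g\,d\nu\,ds\le\mathbb E_{\mathbb Q}\int_0^T\!\!\int_{U_n^c}\ell(g)\,d\nu\,ds+o(1).\tag{13}$$

The open sets $\{z:J(w)+k\|z-w\|<cj(z)\}$, indexed by $w\in U$, cover $U\setminus\{0\}$. A countable subcover gives a Borel map $w(\cdot)$ with
$$J(w(z))+k\|z-w(z)\|\le c^2h(z)\qquad(z\ne0).$$
Let $V$ be the control with density $u$ and impulses $(\tau_i,w(\zeta_i))$. By (10), (12) and (13),
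$$\mathbb E_{\mathbb Q}\Big[\mathcal C(V)+k\sum_i\|\zeta_i-w(\zeta_i)\|\Big]\le c^2r+o(1).\tag{14}$$

*Step 4: conclusion.* By (4), (11) and (14), there is a constant $C$ independent of $k$ such that, for all sufficiently large $n$,
$$\mathbb E_{\mathbb Q}\big(|V|_T+|\widetilde V|_T\big)\le C,\qquad \mathbb E_{\mathbb Q}|V-\widetilde V|_T+\mathbb E_{\mathbb Q}\|M(T)\|^2\le C/k.$$
Apply Lemma 7 to $\widetilde V$, and then use (8) and Markov's inequality. For every $K$,
$$\mathbb Q\big(\|X_n-\Phi(V)\|_\infty\ge\varepsilon\big)\le\frac CK+\frac{C_{K,\varepsilon}}k,$$
with $C_{K,\varepsilon}$ independent of $k$ and $n$. On $E_n$, outside this event, we have $\Phi(V)\in\Gamma^\varepsilon$. Since $\mathcal C\ge0$, (14) gives, whenever the bracket is positive,
$$\Big(1-\frac1n-\frac CK-\frac{C_{K,\varepsilon}}k\Big)\inf_{\Gamma^\varepsilon}\mathcal I\le(1+1/k)^2r+o(1).$$
Let $n\to\infty$, then $k\to\infty$, then $K\to\infty$. ∎

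Taking $J=\theta\|\cdot\|$ and using (4) and (8), we obtain a consequence that does not require (R). If $\int_{\|z\|>1}e^{\lambda\|z\|}d\nu<\infty$ for some $\lambda>0$, then for every system
$$\lim_{R\to\infty}\limsup_n\tfrac1n\log\mathbb P(\|X_n\|_\infty>R)=-\infty.\tag{15}$$

## 4. The lower bound

**Proposition 9.** *Assume (R). If $O\subset\mathbb D$ is open and $\Phi(V)\in O$, then*
$$\liminf_n\tfrac1n\log\mathbb P(X_n\in O)\ge-\mathcal C(V).$$

*Proof.* We may assume that $\mathcal C(V)<\infty$ and that all $z_i\ne0$. Fix $\eta>0$.

Averaging $u$ over the intervals of a fine partition approximates it in $L^1$. By Jensen's inequality this does not increase its cost. Applying Lemma 5 on each interval, we find a piecewise constant map $s\mapsto(a_s,g_s)\in\mathcal A$ with
$$\bar{\mathcal E}:=\int_0^T\mathcal E(a_s,g_s)\,ds\le\int_0^T\Lambda^*(u)\,ds+\eta,$$
and with $u'(s)=v(a_s,g_s)$ arbitrarily close to $u$ in $L^1$. By (8), we can arrange that replacing $u$ by $u'$ keeps the controlled path in $O$.

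By Lemma 6, choose $\rho,\varepsilon\in(0,1)$ with the following properties.

- The intervals $T_i=(t_i-\rho,t_i+\rho)$ are disjoint subsets of $(0,T)$, and $\rho<\|z_i\|$ for all $i$.
- If $V'$ has density $u'$, one impulse in each $T_i\times B(z_i,\rho)$, and no other impulses, then $O$ contains the uniform $\varepsilon$-ball around $\Phi(V')$.

Put $D_i=T_i\times nB(z_i,\rho)$, $D=\bigcup_iD_i$ and $E_n=\{N(D_i)=1\text{ for all }i\}$. The mean of $N(D_i)$ is $\lambda_{i,n}=2\rho n\,\nu(nB(z_i,\rho))$, which tends to $0$ by (A1). Since $\mathbb P(E_n)=\prod_i\lambda_{i,n}e^{-\lambda_{i,n}}$, the lower bound in (R) gives
$$\liminf_n\tfrac1n\log\mathbb P(E_n)\ge-\sum_iJ(z_i).$$

Define
$$\log Z=\sqrt n\int_0^T\langle a,dW\rangle-\frac n2\int_0^T\|a\|^2ds+\int_0^T\!\!\int\log g\,dN-n\int_0^T\!\!\int(g-1)\,d\nu\,ds.$$
For large $n$ we have $g=1$ on $D$, so $Z$ is independent of $N|_D$. Thus $d\mathbb Q=Z1_{E_n}\,d\mathbb P/\mathbb P(E_n)$ defines a probability measure. Under $\mathbb Q$ the following three objects are independent:

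- the cylindrical Wiener process $W^{\mathbb Q}=W-\sqrt n\int_0^\cdot a_s\,ds$;
- the Poisson measure $N|_{D^c}$, with intensity $ng\,ds\,d\nu$;
- the measure $N|_D$, which has exactly one point in each $D_i$.

In particular, under $\mathbb Q$ the variable $n^{-1}\log Z$ has mean $\bar{\mathcal E}$ and variance $O(1/n)$.

Also $L_n=V_n+M$, where $M$ is the martingale formed from $W^{\mathbb Q}$ and the $\mathbb Q$-compensated measure $N|_{D^c}$. It satisfies $\mathbb E_{\mathbb Q}\|M(T)\|^2=O(1/n)$. The control $V_n$ has one impulse in each $T_i\times B(z_i,\rho)$ and density
$$u'(s)-\int1_D(s,z)\,z\,\nu(dz),$$
which converges uniformly to $u'$. Its variation is bounded by a constant. Lemma 7 and (8) therefore give $\mathbb Q(X_n\in O)\to1$. Hence
$$\mathbb P(X_n\in O)\ge\mathbb P(E_n)\,\mathbb E_{\mathbb Q}\big[Z^{-1}1_{\{X_n\in O\}}\big]\ge\mathbb P(E_n)\,e^{-n(\bar{\mathcal E}+\eta)}(1-o(1)).$$
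Take logarithms, let $n\to\infty$, and then let $\eta\downarrow0$. ∎

Lemma 4 and Propositions 8 and 9 prove Theorem 2.

## 5. Compactness and sufficiency

In this section we assume (R), except in the converse part of Corollary 3. Put $\mathcal K_r=\{\Phi(V):\mathcal C(V)\le r\}$. The next argument is in the spirit of compactness results for bilinear control systems [BMS, BCC]. It needs no compactness of $S$.

**Lemma 10.** *For each $r$, all paths in $\mathcal K_r$ take their values in one compact subset of $H$.*

*Proof.* By (4), the controls concerned satisfy $|V|_T\le K$ for some $K$.

*Reduction to finite-dimensional controls.* Let $P_m$ be finite-rank orthogonal projections increasing to the identity of $U$, with complementary projections $P_m^\perp$. Fix $\lambda>0$. Since $P_m^\perp\to0$ uniformly on the compact set $\{J\le1\}$, homogeneity gives an $m_0$ such that
$$2\lambda\|P_m^\perp z\|\le J(z)\qquad(z\in U,\ m\ge m_0).$$
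By (A2), $\psi(\lambda\|P_{m_0}^\perp z\|)$ is $\nu$-integrable. Dominated convergence and compactness of $\Sigma^{1/2}$ give
$$\sup_{\|p\|\le\lambda}\Lambda(P_m^\perp p)\le\lambda\|P_m^\perp b\|+\frac{\lambda^2}2\|\Sigma^{1/2}P_m^\perp\|^2+\int\psi(\lambda\|P_m^\perp z\|)\,d\nu\longrightarrow0.$$
For large $m$ it follows that $\lambda\|P_m^\perp v\|\le\Lambda^*(v)+1$ for all $v$. Therefore
$$|V-P_mV|_T\le(r+T)/\lambda\qquad\text{whenever }\mathcal C(V)\le r.$$
Since $\lambda$ is arbitrary, (8) reduces the claim to total boundedness of the values of $\Phi(V)$ over controls in a fixed space $P_mU$ with $|V|_T\le K$.

*Finite-dimensional controls.* Suppose that, for all these controls, the Picard iterate $\phi^k$ takes values in one compact set $\mathcal R_k$. This holds for $k=0$. The set
$$\mathcal R'=\{S(t)F(y),\ S(t)G(y)v:\ t\in[0,T],\ y\in\mathcal R_k,\ v\in P_mU,\ \|v\|\le1\}$$
is compact and contains $0$. The iterate $\phi^{k+1}$ takes values in
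$$S([0,T])x+(T+K)\,\overline{\operatorname{conv}}\,\mathcal R',$$
which is compact by Mazur's theorem. This completes the induction. By (7), $\phi^k\to\Phi(V)$ uniformly in $t$ and $V$, which proves total boundedness. ∎

The semigroup is uniformly strongly continuous on compact sets. So Lemma 10 and (9) give a function $\omega_r$, with $\omega_r(h)\downarrow0$ as $h\downarrow0$, such that
$$\|\phi(t)-\phi(s)\|\le\omega_r(t-s)+C_K(\alpha(t)-\alpha(s))\tag{$*$}$$
whenever $s\le t$, $\phi=\Phi(V)$ and $\mathcal C(V)\le r$.

**Lemma 11.** *Let $\Theta$ be a continuous map from $\mathbb D$ to a metric space $(E,d)$. Suppose that $\Theta$ is Lipschitz for $\|\cdot\|_\infty$ and that every $\Theta(\mathcal K_r)$ is relatively compact. Then $\Theta(X_n)$ satisfies the LDP with rate function*
$$I_\Theta(y)=\lim_{\rho\downarrow0}\inf\{\mathcal C(V):d(\Theta(\Phi(V)),y)<\rho\}.\tag{16}$$

*Proof.* The function $I_\Theta$ is lower semicontinuous, and $\{I_\Theta\le r\}\subset\overline{\Theta(\mathcal K_{r+1})}$. Hence its sublevel sets are compact. Proposition 9 gives the lower bound.

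Let $C\subset E$ be closed and suppose $\limsup_n n^{-1}\log\mathbb P(\Theta(X_n)\in C)>-r$. Proposition 8 gives controls $V_j$ with $\mathcal C(V_j)\le r$ and $d(\Theta(\Phi(V_j)),C)\to0$. A subsequence of $\Theta(\Phi(V_j))$ converges to some $y\in C$, and $I_\Theta(y)\le r$. This proves the upper bound. ∎

**Proof of Theorem 1, (a)⇒(b), and of the final assertions.** Lemmas 10 and 11 with $\Theta(\phi)=\phi(T)$ give (b) and (3).

The map $\phi\mapsto(\phi(T),\phi)\in H\times L^p(0,T;H)$ is also continuous on $\mathbb D$ and Lipschitz for $\|\cdot\|_\infty$. For $\phi\in\mathcal K_r$, let $\phi_m$ equal $\phi(jT/m)$ on $[jT/m,(j+1)T/m)$. By $(*)$,
$$\|\phi-\phi_m\|_{L^1}\le T\omega_r(T/m)+C_K(T+K)T/m.$$
For fixed $m$ these step functions form a relatively compact set, by Lemma 10. Thus $\mathcal K_r$ is relatively compact in $L^1$. Being uniformly bounded, it is relatively compact in every $L^p$ with $p<\infty$. Lemma 11 applies again. ∎

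**Proof of Corollary 3.** Assume (2). Controls of finite cost then have no nonzero impulses. Since $\Lambda$ is bounded on balls, for every $\lambda$ there is $c_\lambda$ with $\lambda\|v\|\le\Lambda^*(v)+c_\lambda$. Hence the densities of controls of cost at most $r$ are uniformly integrable. By $(*)$, Lemma 10 and the Arzelà–Ascoli theorem, $\mathcal K_r$ is relatively compact in $C([0,T];H)$.

It is also closed. Suppose $\Phi(V_j)\to\phi$ uniformly and $\mathcal C(V_j)\le r$. By uniform integrability and reflexivity of $U$, a subsequence of the densities converges weakly in $L^1(0,T;U)$ to some $u$. The functional $\int\Lambda^*(u)\,ds$ is convex and, by Fatou's lemma, strongly lower semicontinuous. It is therefore weakly lower semicontinuous, so $u$ has cost at most $r$. Testing the equation against vectors of $H$ and passing to the limit gives $\phi=\Phi(\int_0^\cdot u\,ds)$.

Thus $\{\mathcal I\le r\}=\bigcap_{r'>r}\mathcal K_{r'}$ is compact. Lemma 11 with $\Theta$ the identity gives the LDP with rate $\mathcal I$. Contraction gives the formula for $I$.

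Conversely, suppose that $L_n$, which itself solves a system, satisfies the LDP in $\mathbb D$. By (L) it is exponentially tight. The paths in a compact set $\mathcal K\subset\mathbb D$ are equicontinuous at $0$. For large $n$, none of them has a jump of norm greater than $1$ in $(0,1/n]$. Hence
$$\mathbb P(L_n\notin\mathcal K)\ge1-e^{-\nu(\|z\|>n)}.$$
It follows that $n^{-1}\log\nu(\|z\|>n)\to-\infty$, which implies (2). ∎

## 6. Necessity

The implication (b)⇒(c) in Theorem 1 is trivial. Assume (c). We verify criterion (L) for the sequence $\xi/n$, whose local rates we denote by $J^-\le J^+$.

**Step 1: exponential tightness.** The constant coefficient $G(y)z=(z,0,0,0)$ shows that $L(n)/n$ satisfies the LDP. It is therefore exponentially tight.

Write $L(n)=\Xi+\Xi_n'$, where $\Xi$ is the sum of the jumps of norm greater than $1$ during $[0,1]$. The two summands are independent. The compound Poisson law of $\Xi$ dominates $c_1\mu$, where $c_1=e^{-\nu(\|z\|>1)}$.

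Both $L(n)/n$ and $\Xi/n$ are tight, so there is a compact set $K_0$ with $\mathbb P(\Xi_n'/n\in K_0)\ge1/2$ for all $n$. For every compact $K_1\subset U$,
$$\mathbb P(L(n)/n\notin K_1)\ge\tfrac12\mathbb P(\Xi/n\notin K_1-K_0)\ge\tfrac{c_1}2\,\mathbb P(\xi/n\notin K_1-K_0).$$
The set of differences $K_1-K_0$ is compact, so $\xi/n$ is exponentially tight.

In particular, $\mathbb P(\|\xi\|>Rn)\le e^{-n}$ for some $R$ and all large $n$. Thus $\xi$ has a finite exponential moment. Consequently $\int\|z\|^2d\nu<\infty$, and (15) is available.

**Step 2: an equation that computes power sums of the jumps.** Clearly $J^\pm(0)=0$. Fix $z_0=\sigma e$ with $\sigma>0$ and $\|e\|=1$. On $H=U\oplus\mathbb R^3$, take $A=0$, $F=0$, $x=0$, $T=1$, and the affine coefficient
$$G(y,y_1,y_2,y_3)z=\big(z,\ \langle y,z\rangle,\ \langle e,y\rangle\langle e,z\rangle,\ y_2\langle e,z\rangle\big).$$
With $\beta=\langle e,L_n\rangle$, the solution is $X_n=(L_n,X^1,X^2,X^3)$, where
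$$X^1=\int\langle L_n(s-),dL_n(s)\rangle,\qquad X^2=\int\beta_-\,d\beta,\qquad X^3=\int X^2_-\,d\beta.$$
Itô's formula gives the following identities, which underlie the Kailath–Segall formula [SK]:
$$\beta^3=3\int\beta_-^2\,d\beta+3\int\beta_-\,d[\beta]+\sum(\Delta\beta)^3,$$
$$\beta X^2=X^3+\int\beta_-^2\,d\beta+\int\beta_-\,d[\beta].$$
Define the continuous map
$$\Pi(y,y_1,y_2,y_3)=\big(\|y\|^2-2y_1,\ \langle e,y\rangle^3-3\langle e,y\rangle y_2+3y_3\big).$$
Using also Itô's formula for $\|L_n\|^2$, we find $Y_n:=\Pi(X_n(1))=(q_n,r_n)$, where
$$q_n=\frac{\operatorname{Tr}\Sigma}n+\sum_{s\le1}\|\Delta L_n(s)\|^2,\qquad r_n=\sum_{s\le1}\langle e,\Delta L_n(s)\rangle^3.$$

We claim that $I_Y^-=I_Y^+$. Since $G$ is unbounded, we truncate it. Let $\pi_R$ be the metric projection onto the closed ball of radius $R$ in $H$. The coefficient $G\circ\pi_R$ is bounded and Lipschitz. By (c) and contraction, the corresponding variables $Y_n^R$ satisfy the LDP, with some rate $I_R$.

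By local uniqueness, $Y_n^R=Y_n$ on $\{\|X_n\|_\infty\le R\}$. Put
$$m_R=-\limsup_n\tfrac1n\log\mathbb P(\|X_n\|_\infty>R).$$
Comparing probabilities of balls in both directions gives
$$I_Y^-\ge\min(I_R,m_R),\qquad I_R\ge\min(I_Y^+,m_R).$$
By (15), $m_R\to\infty$, which proves the claim.

**Step 3: recovering one jump.** Put $y_0=(\sigma^2,\sigma^3)$. For $0<\rho<\sigma$, let $\lambda_n(\rho)=n\nu(nB(z_0,\rho))$. This is the expected number of jumps of $L_n$ in $B(z_0,\rho)$ during $[0,1]$. It tends to $0$, and for large $n$ it equals $n\mu(U)\mathbb P(\xi/n\in B(z_0,\rho))$.

If $r_n>0$, some jump $\zeta$ of $L_n$ maximises $\langle e,\zeta\rangle$, and the maximum is positive. Then $r_n\le\langle e,\zeta\rangle q_n$ and $\|\zeta\|^2\le q_n$. Hence
$$\|\zeta-z_0\|^2\le q_n-2\sigma r_n/q_n+\sigma^2.$$
The right side tends to $0$ as $(q_n,r_n)\to y_0$. So for every $\rho\in(0,\sigma)$ there is $\rho'>0$ such that
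$$\mathbb P(Y_n\in B(y_0,\rho'))\le\lambda_n(\rho)\qquad\text{for all }n.$$
Therefore $J^+(z_0)\le I_Y^+(y_0)$.

Conversely, fix $\rho'>0$. Choose $\rho\in(0,\sigma)$ so that $(\|z\|^2,\langle e,z\rangle^3)\in B(y_0,\rho'/2)$ for all $z\in B(z_0,\rho)$. The jumps outside this ball are independent of those inside it. The sum of their squared norms has expectation at most $n^{-1}\int\|z\|^2d\nu$, so their contributions to both $q_n$ and $r_n$ tend to $0$ in probability. Requiring exactly one jump in the ball gives, for large $n$,
$$\mathbb P(Y_n\in B(y_0,\rho'))\ge\tfrac12\lambda_n(\rho)e^{-\lambda_n(\rho)}.$$
Therefore $I_Y^-(y_0)\le J^-(z_0)$.

Together with Step 2,
$$J^+(z_0)\le I_Y^+(y_0)=I_Y^-(y_0)\le J^-(z_0).$$
Thus $J^+=J^-$ everywhere. By Step 1 and (L), condition (R) holds. This completes the proof of Theorem 1. ∎

## 7. Examples

**Scalar noise.** For $U=\mathbb R$, condition (R) holds exactly when both limits
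$$\beta_\pm=-\lim_{t\to\infty}t^{-1}\log\nu(\pm[t,\infty))$$
exist in $(0,\infty]$. Then $J(\pm t)=\beta_\pm t$ for $t>0$.

For necessity, homogeneity gives $\inf_{(1,\infty)}J=\inf_{[1,\infty)}J=J(1)>0$, and similarly on the negative half-line. For sufficiency, the tail asymptotics give the upper bound for closed sets. Subtracting two tails gives the lower bound for intervals. Gamma, Laplace-jump and exponentially tempered stable noises all satisfy (R) and violate (2).

**One exponential moment is not enough.** Let $\nu=\sum_{k\ge1}e^{-2^k}\delta_{2^k}$. It has exponential moments of every order below $1$, so Cramér's theorem applies to $L(n)/n$. But $-t^{-1}\log\nu([t,\infty))$ has lower limit $1$ and upper limit $2$. By Theorem 1, there is an equation $dX_n=G(X_n(t-))\,dL_n$ in $\mathbb R^4$, with bounded Lipschitz $G$, for which $X_n(1)$ satisfies no LDP.

**Impulses cannot be omitted.** Take the compound Poisson process with $\nu(dz)=e^{-|z|}dz$, and the equation $dX_n=X_n(t-)\,dL_n$ with $X_n(0)=1$. Controlled paths without impulses stay positive. The rate formula of [SZ], even with its lower semicontinuous envelope, would therefore give $+\infty$ at every $y<0$. The true rate (3) satisfies $I(y)\le1+|y|$, using $u=0$ and the single impulse $y-1$.

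**Subordinated Wiener noise.** Let $L$ be a $U$-valued Wiener process with covariance $Q$, time-changed by an independent subordinator with Lévy measure $\varrho$. Then $\nu=\int\mathcal N(0,tQ)\,\varrho(dt)$. In [SZ, §7.2], $\varrho$ must have all exponential moments. Suppose instead that
$$\log\varrho([t,\infty))\sim-\beta t,\qquad0<\beta<\infty,$$
as for gamma and inverse Gaussian subordinators. Then (R) holds with
$$J(z)=\sqrt{2\beta}\,\|Q^{-1/2}z\|,$$
understood as $+\infty$ outside $Q^{1/2}U$.

To see this, let $\gamma\sim\mathcal N(0,Q)$. The range $t\le1$ contributes at most
$$R^{-2}\,\mathbb E\big[\|\gamma\|^21_{\{\|\gamma\|>R\}}\big]\int_{(0,1]}t\,\varrho(dt)$$
to $\nu(\|z\|>R)$. By Fernique's theorem this is superexponentially small in $R$, so it can be ignored.

The remaining part is proportional to the law of $\sqrt\tau\,\gamma$, where $\tau$ is independent of $\gamma$ and has law proportional to $\varrho|_{(1,\infty)}$. The pair $(\tau/n,\gamma/\sqrt n)$ satisfies the LDP on $[0,\infty)\times U$ with rate $\beta s+\frac12\|Q^{-1/2}y\|^2$. Contraction under $(s,y)\mapsto\sqrt s\,y$ gives
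$$J(z)=\inf_{s>0}\Big\{\beta s+\frac{\|Q^{-1/2}z\|^2}{2s}\Big\}=\sqrt{2\beta}\,\|Q^{-1/2}z\|.$$
In particular, Theorems 1 and 2 apply, in the energy norm, to the stochastic wave equations of [SZ, §8] driven by these noises.
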